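\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\holim}{holim}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}}
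{\hfill$\square$\par\medskip}

\begin{document}
\title[Equivariant Gersten conjecture in mixed characteristic]
{Gersten conjecture for Equivariant $K$-theory and Azumaya algebras in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the equivariant Gersten conjecture with arbitrary finite coefficients for every reductive group scheme, split or not, over a semi-local ring which is geometrically regular over a Dedekind domain. The order of the coefficients may be divisible by the residue characteristic. We also show that the integral conjecture for these rings is equivalent to the classical Gersten conjecture in dimension one, and that it holds in degrees at most two. The same results are proved for the $K$-theory of Azumaya algebras. They rest on a lifting theorem over henselian discrete valuation rings, which takes the place of rigidity at the residue characteristic.
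\end{abstract}

\maketitle

\section{Introduction}
The Gersten conjecture predicts that the $K$-groups of a regular semi-local domain $A$ are resolved by the $K$-groups of its residue fields. It is a theorem of Quillen \cite{Quillen} and Panin \cite{Panin} when $A$ contains a field. In mixed characteristic, the version with finite coefficients holds for discrete valuation rings by Gillet \cite{Gillet} and Geisser--Levine \cite{GL}. It extends to local rings which are smooth or geometrically regular over them by Gillet--Levine \cite{GiL} and Skalit \cite{Skalit}. The integral version is open for discrete valuation rings. For ramified regular local rings of dimension two, both versions have recently been disproved ({\sl cf.} \cite{Feld}, \cite{OAI}).

Let $F$ be the field of fractions of $A$ and let $G$ be a reductive group scheme over $A$. Reductive groups have connected fibers throughout this paper. We write $K^G(A)$ for the $K$-theory of representations of $G$ on finitely generated projective $A$-modules, and put $R_A(G)=K^G_0(A)$. For $\Lambda=\Z$ or $\Z/n$, the equivariant Gersten complex of degree $i$ is
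\begin{equation}\label{eqn:G}
0\to K^G_i(A,\Lambda)\to K^G_i(F,\Lambda)\to
\bigoplus_{\hgt\fp=1}K^G_{i-1}(k(\fp),\Lambda)\to\cdots .
\end{equation}
Its exactness for $i=0$ and $\Lambda=\Z$ says that $R_A(G)\cong R_F(G)$. For split groups over a discrete valuation ring, this is Serre's answer \cite{Serre} to a question of Grothendieck. Krishna \cite{Krishna} proved integral exactness in all degrees when $G$ is split and $A$ is essentially of finite type over a field. His proof passes to a split maximal torus, where the complex is a sum of classical Gersten complexes. For a non-split group this is no longer the case, because the $K$-theory of division algebras enters.

In this paper we treat all reductive groups, in equal and in mixed characteristic. We call a noetherian semi-local domain $A$ {\sl admissible} if there is a flat map $D\to A$ with geometrically regular fibers, where $D$ is a Dedekind domain or a field. Such a ring is regular. Examples are discrete valuation rings with arbitrary ramification and residue field, the semi-local rings of smooth schemes over them, unramified regular local rings, and regular semi-local domains containing a field.

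\begin{thm}\label{thm:finite}
Let $G$ be a reductive group scheme over an admissible ring $A$. Then \eqref{eqn:G} is exact for $\Lambda=\Z/n$, for every $n\ge1$ and every $i$.
\end{thm}

No invertibility of $n$ is assumed. The theorem fails for general regular $A$ by \cite{Feld}, and for disconnected $G$ by Example~\ref{exm:disc}.

The integral conjecture contains the following classical assertion as its simplest case.
\begin{itemize}
\item[$({\rm G}_i)$] For every semi-local Dedekind domain $R$ and every $j\le i$, the map $K_j(R)\to K_j(\Frac R)$ is injective.
\end{itemize}
We do not prove $({\rm G}_i)$ for $i\ge3$. We show that it is the only obstruction.

\begin{thm}\label{thm:integral}
The assertion $({\rm G}_i)$ holds if and only if \eqref{eqn:G} is exact for $\Lambda=\Z$ in all degrees $\le i$, for every reductive group scheme over every admissible ring.
\end{thm}

\begin{cor}\label{cor:integral}
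Let $G$ be a reductive group scheme over an admissible ring $A$. Then \eqref{eqn:G} is exact for $\Lambda=\Z$ in each of the following cases.
\begin{enumerate}
\item $i\le2$.
\item $A$ is essentially smooth of relative dimension at most one over a Dedekind domain with finite residue fields.
\item $A$ contains a field.
\end{enumerate}
Moreover, $R_A(G)\to R_F(G)$ is an isomorphism for every reductive group scheme over every regular semi-local domain, admissible or not.
\end{cor}

These results are deduced from their analogues for an Azumaya algebra $\sA$ over $A$, whose Gersten complex is
\begin{equation}\label{eqn:A}
0\to K_i(\sA,\Lambda)\to K_i(\sA_F,\Lambda)\to
\bigoplus_{\hgt\fp=1}K_{i-1}(\sA_{k(\fp)},\Lambda)\to\cdots .
\end{equation}
Here and below, $\sA_B$ denotes the base change of $\sA$ to a commutative ring $B$. Panin and Suslin \cite{PS} proved that \eqref{eqn:A} is exact for semi-local rings of smooth varieties over a field. For smooth schemes over a discrete valuation ring, Panin \cite{PaninSL} proved exactness at the term $K_i(\sA_F)$. The main issue in mixed characteristic is the injectivity on the left, already for a discrete valuation ring.

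\begin{thm}\label{thm:Az}
Let $\sA$ be an Azumaya algebra over an admissible ring $A$.
\begin{enumerate}
\item The complex \eqref{eqn:A} is exact for $\Lambda=\Z/n$, for all $n$ and $i$.
\item It is exact for $\Lambda=\Z$ if $({\rm G}_i)$ holds or if $A$ contains a field.
\item Let $A$ be a Dedekind domain of characteristic zero, and let $N_i(\sA)$ be the kernel of $K_i(\sA)\to K_i(\sA_F)$. Then $N_i(A)$ is divisible and maps onto $N_i(\sA)$. Either of these groups vanishes if and only if the other does.
\end{enumerate}
\end{thm}

We finally turn to henselian rings. The rigidity theorems of Suslin and Gabber (\cite{Suslin}, \cite{Gabber}), and their equivariant form in \cite{Krishna}, are false when the residue characteristic $p$ divides $n$. The heart of this paper is that their surjectivity part remains true.

\begin{thm}\label{thm:lift}
Let $V$ be a henselian discrete valuation ring of characteristic zero with residue field $k$. Let $\sA$ be an Azumaya algebra and $G$ a reductive group scheme over $V$.
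\begin{enumerate}
\item For all $i$ and $n$, the maps
\[
K_i(\sA,\Z/n)\to K_i(\sA_k,\Z/n),\qquad K^G_i(V,\Z/n)\to K^G_i(k,\Z/n)
\]
are surjective. They are bijective if $n$ is invertible in $k$.
\item Let $C_i(\sA)$ be the cokernel of $K_i(\sA)\to K_i(\sA_k)$. Then $C_i(V)$ is divisible and maps onto $C_i(\sA)$.
\end{enumerate}
\end{thm}

For $\sA=V$ and $n=p^\nu$, part (1) holds because $K_i(k,\Z/p^\nu)$ is generated by symbols \cite{GL}. We know of no such generators for a division algebra, and transfer from a splitting field is insufficient when $p$ divides the index. We lift classes without describing them. We first prove that the $K$-theory of $\sA$ with finite coefficients is continuous, by a variant of an argument of Suslin. Topological cyclic homology then shows that the fiber of $K(\sA)\to K(\sA_k)$ satisfies Galois descent at $p$. This turns the lifting problem into one in the Galois cohomology of $k$, whose $p$-cohomological dimension is at most one.

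\section{Some Preliminaries}
In this section we express \eqref{eqn:G} as a direct sum of complexes of the form \eqref{eqn:A}. We use connective $K$-theory unless we say otherwise. For a spectrum $E$ we write $E/n$ for the cofiber of multiplication by $n$, so that $K_i(-,\Z/n)=\pi_i(K(-)/n)$.

Let $A$ be a regular semi-local domain, $G$ a reductive group scheme and $\sA$ an Azumaya algebra over $A$. Let $\sM^G(A)$ and $\sM(\sA)$ be the abelian categories of $G$-modules and of left $\sA$-modules which are finitely generated over $A$. Their $K$-theory spectra are $K^G(A)$ and $K(\sA)$. For $G$ this is due to Thomason ({\sl cf.} \cite[\S2]{Th1}, \cite[\S5]{Th2}), and for $\sA$ it holds because $\sA$ is a regular ring.

Let $\sM$ be either category, and let $\sM_c$ consist of the modules supported in codimension at least $c$. Localization and d\'evissage give fiber sequences
\begin{equation}\label{eqn:coniveau}
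K(\sM_{c+1})\to K(\sM_c)\to\bigoplus_{\hgt\fp=c}K(\sM_{k(\fp)}),
\end{equation}
where $\sM_{k(\fp)}$ is the corresponding category over $k(\fp)$ ({\sl cf.} \cite[\S7.5]{Quillen}, \cite[\S2]{Krishna}). These define the Gersten complexes. Splicing the long exact sequences gives Quillen's criterion.

\begin{lem}\label{lem:criterion}
If $K_j(\sM_{c+1},\Lambda)\to K_j(\sM_c,\Lambda)$ is zero for all $c\ge0$ and $j\le i$, then the Gersten complexes of degree at most $i$ are exact.
\end{lem}

We next recall the algebras of Tits \cite{Tits}, in a form which makes sense over $A$. \'Etale locally, $G$ has a Borel subgroup $B$. The tori $B/R_u(B)$ for the various $B$ are canonically isomorphic, and so glue to a torus over $A$. Since $A$ is normal, a finite \'etale cover splits this torus \cite[X, 5.16]{SGA3}. Its sheaf of dominant characters is therefore represented by a disjoint union $\coprod_{\omega}\Spec(A_\omega)$, where each $A_\omega$ is a domain which is finite \'etale over $A$.

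Let $\lambda$ be the tautological dominant weight over $A_\omega$. \'Etale locally on $A_\omega$ the group is split, and we have the dual Weyl module $\nabla(\lambda)$ of highest weight $\lambda$. It is locally free, its formation commutes with base change, and its $G$-endomorphisms are the scalars \cite[II.2, II.8.8]{Jantzen}. Borel pairs are locally conjugate. Hence any two of these local modules are locally isomorphic, by an isomorphism which is unique up to a unit. The algebras $\End(\nabla(\lambda))$ thus glue to an Azumaya algebra $\sA_\omega$ over $A_\omega$, with a homomorphism $G_{A_\omega}\to GL_1(\sA_\omega)$. Restricting along it gives an exact functor
\[
\Phi_\omega:\sM(\sA_\omega)\to\sM^G(A)
\]
which does not change the underlying $A$-module and commutes with base change.

\begin{prop}\label{prop:Tits}
The functors $\Phi_\omega$ induce weak equivalences
\[
\bigoplus_\omega K(\sA_\omega\otimes_AB)\to K^G(B)
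\]
for $B=A$ and for every residue field $B=k(\fp)$. They identify \eqref{eqn:G} with the direct sum of the complexes \eqref{eqn:A} of the algebras $\sA_\omega$ over $A_\omega$.
\end{prop}
\begin{proof}
Let $k=k(\fp)$ and let $l/k$ be a finite Galois extension which splits $G_k$. Each $\omega$ determines a finite Galois stable set of dominant weights of $G_l$, again denoted by $\omega$, and
$\sA_\omega\otimes_Al=\prod_{\lambda\in\omega}\End_l(\nabla(\lambda))$.
The sum of the values of $\lambda$ on the positive coroots is an integer $h(\omega)\ge0$ which does not depend on $\lambda\in\omega$. The simple $G_l$-modules are the socles $L(\lambda)$ of the $\nabla(\lambda)$, and they have endomorphism ring $l$. The other composition factors of $\nabla(\lambda)$ have smaller highest weights \cite[II.2]{Jantzen}, and hence a smaller value of $h$.

Let $\sS_\omega\subset\sM^G(k)$ consist of the $M$ for which $M_l$ is a direct sum of modules $L(\lambda)$ with $\lambda\in\omega$. For any $M\in\sM^G(k)$, the socle filtration of $M_l$ descends to $k$. So does the decomposition of its layers according to $\omega$. D\'evissage gives $K^G(k)\simeq\bigoplus_\omega K(\sS_\omega)$.

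For an $\sA_\omega\otimes_Ak$-module $N$, we have $\Phi_\omega(N)_l=\bigoplus_{\lambda\in\omega}\nabla(\lambda)\otimes_lN_\lambda$, where the vector spaces $N_\lambda$ are exact functors of $N$. The socle filtration is therefore a finite filtration of $\Phi_\omega$ with exact layers. The first layer is an equivalence onto $\sS_\omega$, as this is clear over $l$ and both categories satisfy Galois descent. The other layers take values in the sum of finitely many $\sS_{\omega'}$ with $h(\omega')<h(\omega)$. By additivity, the map $\bigoplus K_*(\sA_\omega\otimes_Ak)\to\bigoplus K_*(\sS_\omega)$ is triangular with respect to $h$, with isomorphisms on the diagonal. Hence it is an isomorphism.

The $\Phi_\omega$ preserve supports, so they give a map between the sequences \eqref{eqn:coniveau}. We have shown that it is an equivalence on the right hand terms. Descending induction on $c$ completes the proof.
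\end{proof}

\section{Continuity for the $K$-theory of Azumaya algebras}
In this section and the next, $V$ is a henselian discrete valuation ring with uniformizer $\pi$, residue field $k$ and field of fractions $F$ of characteristic zero. We fix an Azumaya algebra $\sA$ over $V$ and put $\sA_m=\sA/\pi^m\sA$ and $\sA_\infty=\sA$.

For an ideal $I$ of a commutative $V$-algebra $R$, let $K(\sA_R;I)$ be the fiber of $K(\sA_R)\to K(\sA_{R/I})$. If $(R,I)$ is a henselian pair, then $I\sA_R$ lies in the Jacobson radical and idempotent matrices lift modulo it. The reduction map is then bijective on $K_0$ and surjective on $K_1$, so
\begin{equation}\label{eqn:connected}
\pi_jK(\sA_R;I)=0\quad\text{for } j\le0 .
\end{equation}
The following lemma is Gabber's rigidity theorem for $\sA$. We deduce it from the smooth case by the method of \cite{Gabber} and \cite{CMM}.

\begin{lem}\label{lem:Gabber}
Let $(R,I)$ be a henselian pair, where $R$ is a $V$-algebra without $\pi$-torsion and $\pi I=I$. Then $K(\sA_R;I)/n$ is contractible for every $n\ge1$.
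\end{lem}
\begin{proof}
The element $\pi$ is a central non-zero-divisor in $\sA_R$ and in $\sA_{R/I}$, and these rings agree modulo every power of $\pi$. By Karoubi's theorem on analytic isomorphisms \cite[V.7.5]{Kbook} and \eqref{eqn:connected}, we may replace $R$ by $R[1/\pi]$. Here we use that being a henselian pair depends only on the non-unital ring $I$ \cite{Gabber}. So assume that $R$ is an $F$-algebra.

Put $\Psi(I)=K(\sA_{F\oplus I};I)/n$. Non-connective $K$-theory modulo $n$ satisfies excision on associative $\Q$-algebras \cite{Weibel}, and excision holds integrally in degrees $\le0$. Hence $\Psi(I)\simeq K(\sA_R;I)/n$.

The presheaf $Y\mapsto K_j(\sA_F\otimes_F\sO_Y,\Z/n)$ on smooth $F$-schemes is homotopy invariant and is killed by $n^2$. Restriction to a divisor of a relative curve, followed by finite flat push-forward, makes it a pseudo pretheory, just as for ordinary $K$-theory ({\sl cf.} \cite[\S3]{HRO}). Such a presheaf takes the same value on a rational point of a smooth variety and on the henselization at that point. This is the rigidity theorem of Suslin, Gabber and Gillet--Thomason; see \cite[Theorem~1.1(2)]{HRO}, with the trivial group. Passing to filtered colimits, we get $\Psi(\fm)=0$ when $(\sO,\fm)$ is the henselization at the origin of a polynomial ring over $F$ in any set of variables.

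Since $F\oplus I$ is a henselian local ring, there is a surjection $\sO\to F\oplus I$ from a ring of this kind. Its kernel $I'$ is again henselian. The fiber sequence $\Psi(I')\to\Psi(\fm)\to\Psi(I)$ shows that $\Psi(I)\simeq\Sigma\Psi(I')$. Repeating this and using \eqref{eqn:connected}, we see that $\Psi(I)$ is arbitrarily highly connected.
\end{proof}

The idea of deducing continuity from rigidity over $F$ is due to Suslin \cite{Suslin}. It was applied to division algebras over local fields in \cite{SY}. We need it for an arbitrary residue field, and we give a proof which uses rings of germs of sequences.

\begin{prop}\label{prop:cont}
For every $n\ge1$, the map $K(\sA)/n\to\holim_mK(\sA_m)/n$ is a weak equivalence.
\end{prop}
\begin{proof}
Let $\rho_m:K_i(\sA,\Z/n)\to K_i(\sA_m,\Z/n)$ be the reduction map. It is bijective for $i=0$. Fix $i\ge1$. For large $m$ we shall construct maps $t_m:K_i(\sA_m,\Z/n)\to K_i(\sA,\Z/n)$ such that
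\begin{itemize}
\item[(a)] $t_m\rho_m$ is the identity for all large $m$;
\item[(b)] for each $j$, the map $\rho_jt_m$ is reduction modulo $\pi^j$ for all large $m$.
\end{itemize}
Then $\{\rho_m\}$ is an isomorphism of pro-groups, and the proposition follows from the Milnor exact sequence.

{\sl Step 1.} The rings $\sA_m$, $1\le m\le\infty$, are semi-local and so have stable rank one. By homology stability \cite{vdK}, there is an $r$, independent of $m$, such that $BGL_r(\sA_m)\to BGL(\sA_m)^+$ is an isomorphism on integral homology in degrees $\le i+2$. Put $H_m=GL_r(\sA_m)$, and let $c_m:\Sigma^\infty_+BH_m\to K(\sA_m)$ be the canonical map. We view $\Sigma^\infty BH_m$ as the reduced summand of $\Sigma^\infty_+BH_m$. For $i\ge2$, the map from the homotopy of $BGL(\sA_m)^+$ to its stable homotopy gives a map
\[
h_m:K_i(\sA_m,\Z/n)\to\pi_i(\Sigma^\infty BH_m/n).
\]
It is compatible with reduction and satisfies $c_{m*}h_m={\rm id}$. For $i=1$ both groups are $K_1(\sA_m)/n$, and we take $h_m$ to be the identity.

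{\sl Step 2.} For a sequence of sets $S=(S_m)_{m\ge1}$ and a spectrum $E$, put
\[
R(S)=\varinjlim_{m_0}\prod_{m\ge m_0}\prod_{S_m}V,\qquad
E^S=\varinjlim_{m_0}\prod_{m\ge m_0}\prod_{S_m}E .
\]
Let $I(S)=\bigcap_j\pi^jR(S)$ and $\ov R(S)=R(S)/I(S)$. Thus $I(S)$ consists of the germs of those sequences of functions $S_m\to V$ which tend uniformly to zero. In particular, a sequence of functions $S_m\to V/\pi^m$ defines an element of $\ov R(S)$, compatibly with sums and products.

The ring $R(S)$ has no $\pi$-torsion, so $\pi I(S)=I(S)$. It is henselian along $\pi$, since henselian pairs are stable under products and filtered colimits. Hence it is henselian along $I(S)$, and Lemma~\ref{lem:Gabber} applies. Write $L(-)=\tau_{\le i}(K(-)/n^2)$. Evaluation of functions gives, for each $j$, a commutative diagram which is natural in $S$:
\begin{equation}\label{eqn:germs}
\begin{CD}
L(\sA_{\ov R(S)}) @<{\simeq}<< L(\sA_{R(S)}) @>>> L(\sA)^S\\
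@VVV @VVV @VVV\\
L(\sA_{\ov R(S)/\pi^j}) @= L(\sA_{R(S)/\pi^j}) @>>> L(\sA_j)^S .
\end{CD}
\end{equation}

{\sl Step 3.} Let $S_\bullet$ be the sequence of the nerves of the groups $H_m$, so that $S_a=(H_m^{\,a})_m$. We take the homotopy totalization of \eqref{eqn:germs}. Totalization commutes with products, and with filtered colimits of spectra which are uniformly bounded above. Therefore $\pi_0\Tot L(\sA_j)^{S_\bullet}$ is the group of germs of sequences of homotopy classes $\Sigma^\infty_+BH_m\to L(\sA_j)$, for $1\le j\le\infty$.

The identity maps $H_m\to GL_r(\sA_m)$ define an element $g\in GL_r(\sA_{\ov R(S_1)})$. It is a cocycle because these maps are homomorphisms. It is thus a descent datum on a free module, and has a class in $\pi_0\Tot L(\sA_{\ov R(S_\bullet)})$. The top row of \eqref{eqn:germs} sends this class to the germ of a sequence of maps
\[
s_m:\Sigma^\infty_+BH_m\to L(\sA).
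\]
Modulo $\pi^j$, the cocycle $g$ is given by the reduction maps $H_m\to H_j$. So \eqref{eqn:germs} shows that for large $m$, the composite of $s_m$ with $L(\sA)\to L(\sA_j)$ is the map induced by $H_m\to H_j$ and $c_j$.

Next let $S'_\bullet$ be the constant sequence given by the nerve of $H_\infty$. The pull-back of $g$ along $S'_\bullet\to S_\bullet$ lifts to the tautological cocycle in $GL_r(\sA_{R(S'_1)})$. By naturality in $S$, the restriction of $s_m$ to $BH_\infty$ is the map induced by $c_\infty$ for large $m$.

Finally, $n^2$ kills the Moore spectrum ${\mathbb S}/n$. Hence the map
\[
K_i(-,\Z/n)\to\pi_i\bigl((K(-)/n^2)/n\bigr)=\pi_i(L(-)/n)
\]
has a natural retraction $\epsilon$. Put $t_m=\epsilon\,s_{m*}h_m$. The two properties of $s_m$ just proved give (b) and (a).
\end{proof}

\begin{cor}\label{cor:invertible}
If $n$ is invertible in $k$, then $K(\sA;\pi)/n$ is contractible. In particular, $C_i(\sA)$ has no $n$-torsion.
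\end{cor}
\begin{proof}
On $\Z[1/n]$-algebras, $K/n$ is invariant under nilpotent extensions \cite{Weibel}. So the tower in Proposition~\ref{prop:cont} is constant. The group $C_i(\sA)$ embeds in $\pi_{i-1}K(\sA;\pi)$, which is therefore uniquely $n$-divisible.
\end{proof}

\section{Rigidity at the residue characteristic}
We prove Theorem~\ref{thm:lift} in this section. Until its proof we assume that $k$ has characteristic $p>0$. Let $V^s$ be the strict henselization of $V$, let $k^s$ be its residue field, and put $\Gamma={\rm Gal}(k^s/k)$.

We have ${\rm cd}_p(\Gamma)\le1$. Hence a discrete $\Z_{(p)}[\Gamma]$-module $M$ satisfies
\begin{equation}\label{eqn:cd}
\begin{aligned}
&H^a(\Gamma,M)=0\quad\text{for }a\ge3,\\
&H^2(\Gamma,M)=0\quad\text{if $M$ is torsion or divisible.}
\end{aligned}
\end{equation}
The same holds for all open subgroups of $\Gamma$.

We identify the category of finite \'etale $V$-algebras $W$ with that of \'etale $k$-algebras. Let $E$ be a presheaf of $p$-local spectra on the resulting site. Write $E(V^s)$ for its stalk and $\HH E$ for its \'etale hypersheafification. By \eqref{eqn:cd}, there is a strongly convergent spectral sequence
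\begin{equation}\label{eqn:ss}
H^a(\Gamma,\pi_bE(V^s))\Rightarrow\pi_{b-a}\HH E(V),\qquad 0\le a\le2,
\end{equation}
and likewise over each $W$ ({\sl cf.} \cite[\S2]{CM}). We say that $E$ {\sl has descent} if $E\to\HH E$ is an equivalence of presheaves. This property is stable under homotopy limits. It is also stable under homotopy colimits, since $\HH$ is exact and commutes with direct sums by \eqref{eqn:ss}.

\begin{prop}\label{prop:descent}
The presheaf $P(W)=K(\sA_W;\pi)_{(p)}$ has descent.
\end{prop}
\begin{proof}
It suffices to treat $P\otimes\Q$ and $P/p$. For a Galois extension $W\to W'$, restriction of scalars gives a transfer on $P$. Its two composites with the pull-back are the degree and the sum over the Galois group. This and \eqref{eqn:ss} settle the rational case.

For $W$ \'etale over $V$, we have $THH_*(W/\pi^m)=THH_*(V/\pi^m)\otimes_VW$ by \cite[Proposition~3.2.1]{GH}. Since $THH(\sA_m\otimes_VW)$ is the tensor product of $THH(\sA_m)$ and $THH(W/\pi^m)$ over $THH(V/\pi^m)$, we get
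\[
THH_*(\sA_m\otimes_VW)=THH_*(\sA_m)\otimes_VW .
\]
These presheaves are quasi-coherent, so $W\mapsto THH(\sA_m\otimes_VW)$ has descent by \eqref{eqn:ss}. The spectrum $TC/p$ is built from $THH$ by homotopy orbits, homotopy fixed points and fibers \cite{NS}. Thus $W\mapsto TC(\sA_m\otimes_VW)/p$ has descent. By McCarthy's theorem \cite{McCarthy}, relative $K$-theory and relative $TC$ agree modulo $p$ for a nilpotent ideal of an associative ring. So the fiber of
\[
K(\sA_m\otimes_VW)/p\to K(\sA_1\otimes_VW)/p
\]
has descent. By Proposition~\ref{prop:cont}, applied to the factors of $W$, the homotopy limit of these fibers is $P(W)/p$.
\end{proof}

We next collect what we need about fields. For every field $l$ of characteristic $p$, the groups $K^M_b(l)$ and $K_b(l)$ have no $p$-torsion, and
\begin{equation}\label{eqn:GL}
K^M_b(l)/p^\nu\cong K_b(l)/p^\nu\cong K_b(l,\Z/p^\nu).
\end{equation}
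These are theorems of Izhboldin \cite{Izhboldin} and Geisser--Levine \cite{GL}. The theorem of Bloch, Gabber and Kato \cite[\S2]{BK} identifies $K^M_b(l)/p^\nu$ with the sections of the \'etale sheaf $W_\nu\Omega^b_{\log}$. Hence
\begin{equation}\label{eqn:BGK}
K_b(k)/p^\nu\cong H^0(\Gamma,K_b(k^s)/p^\nu).
\end{equation}

\begin{lem}\label{lem:Galois}
Put $M_b=K_b(k^s)_{(p)}$.
\begin{enumerate}
\item $H^0(\Gamma,M_b)=K_b(k)_{(p)}$ and $H^1(\Gamma,M_b)=0$.
\item The map $H^2(\Gamma,K^M_b(V^s)_{(p)})\to H^2(\Gamma,M_b)$ is an isomorphism.
\end{enumerate}
\end{lem}
Here $K^M_*(V^s)$ is the tensor algebra on the units modulo the Steinberg relations.
\begin{proof}
The groups $M_b$ and $K_b(k)_{(p)}$ are torsion-free. The invariants of $M_b\otimes\Q$ are $K_b(k)\otimes\Q$, by transfer. Those of $M_b\otimes\Q_p/\Z_p$ are $K_b(k)\otimes\Q_p/\Z_p$, by \eqref{eqn:BGK}. Part (1) now follows from the cohomology sequence of
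\[
0\to M_b\to M_b\otimes\Q\to M_b\otimes\Q_p/\Z_p\to0 .
\]

The map $K^M_b(k^s)_{(p)}\to M_b$ is a map of torsion-free groups which is bijective modulo $p$. Its kernel and cokernel are thus $\Q$-vector spaces, and it is bijective on $H^2$. The map $K^M_b(V^s)\to K^M_b(k^s)$ is surjective. Since Steinberg relations lift, its kernel is generated by the symbols with an entry in $U=1+\pi V^s$. This kernel is therefore a quotient of the tensor product of $U$ with a permutation module. That tensor product is a sum of modules ${\rm Ind}_{\Gamma'}^\Gamma U$ with $\Gamma'$ open in $\Gamma$.

As $H^2$ is right exact on $\Z_{(p)}$-modules, it remains to show that $H^2(\Gamma',U)=0$. Let $W=(V^s)^{\Gamma'}$. By Hilbert's Theorem 90, $H^2(\Gamma',U)$ is the kernel of ${\rm Br}(W)\to{\rm Br}(W/\pi)$. This kernel is zero because $W$ is henselian.
\end{proof}

The next lemma is a standard weight argument ({\sl cf.} \cite{Kahn}). It is needed only for the integral statements.

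\begin{lem}\label{lem:weights}
For every prime $\ell\ne p$, the map $K^M_i(k)\otimes\Q_\ell/\Z_\ell\to K_i(k)\otimes\Q_\ell/\Z_\ell$ is surjective.
\end{lem}
\begin{proof}
We may assume that $k$ is finitely generated. Let $X$ be a smooth affine $\F_p$-variety with function field $k$. The motivic spectral sequence \cite{FS} gives a natural decreasing filtration $(F^j)_{j\ge0}$ of $K_i(X,\Q_\ell/\Z_\ell)$, in which $F^j/F^{j+1}$ is a subquotient of $H^{2j-i}(X,\Q_\ell/\Z_\ell(j))$.

Let $j<i$, so that $a=2j-i<j$. The last group is then \'etale cohomology, by the theorem of Rost and Voevodsky \cite{Voevodsky}. The weights of $H^b(X_{\ov\F_p},\Q_\ell)$ are at most $2b$ ({\sl cf.} \cite[\S3.3]{Deligne}). So Frobenius has no eigenvalue $1$ on $H^b(X_{\ov\F_p},\Q_\ell(j))$ for $b\le a$. It follows that $H^a_{\text{\'et}}(X,\Q_\ell(j))=0$, and hence that $H^a_{\text{\'et}}(X,\Q_\ell/\Z_\ell(j))$ is finite.

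Thus $F^i$ has finite index, and so it contains the divisible subgroup $K_i(X)\otimes\Q_\ell/\Z_\ell$. Shrinking $X$, we find that the subgroup $K_i(k)\otimes\Q_\ell/\Z_\ell$ of $K_i(k,\Q_\ell/\Z_\ell)$ lies in $F^i$. For a field, $F^i$ is the image of $H^i(k,\Q_\ell/\Z_\ell(i))=K^M_i(k)\otimes\Q_\ell/\Z_\ell$ ({\sl cf.} \cite[VI.4]{Kbook}).
\end{proof}

\begin{proofof}{Theorem~\ref{thm:lift}}
The rings $V_\omega$ of Section~2 are henselian discrete valuation rings with uniformizer $\pi$. So the assertions about $G$ follow from those about $\sA$ by Proposition~\ref{prop:Tits}. The bijectivity for $n$ invertible in $k$ is Corollary~\ref{cor:invertible}. If $k$ has characteristic zero, then $V$ has a coefficient field and $\sA\cong\sA_k\otimes_kV$, so $C_i(\sA)=C_i(V)=0$. We may thus assume that $k$ has characteristic $p>0$, and in (1) that $n=p^\nu$.

Put $E(W)=K(\sA_W)_{(p)}$ and $\ov E(W)=K(\sA_{W/\pi})_{(p)}$. By Proposition~\ref{prop:descent}, the square
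\begin{equation}\label{eqn:square}
\begin{CD}
E(V) @>>> \HH E(V)\\
@VVV @VVV\\
\ov E(V) @>>> \HH\ov E(V)
\end{CD}
\end{equation}
is homotopy cartesian. Hence a class in $\pi_i\ov E(V)$ lifts to $\pi_iE(V)$ as soon as its image in $\pi_i\HH\ov E(V)$ lifts to $\pi_i\HH E(V)$. The same is true modulo $n$.

The algebra $\sA_{V^s}$ is a matrix algebra, say of degree $d$. Let $e$ be the generator of $K_0(\sA_{V^s})\cong\Z$ with $de=[\sA_{V^s}]$. It is fixed by $\Gamma$. Multiplication by $e$ therefore gives $\Gamma$-equivariant isomorphisms
\[
K_b(V^s)_{(p)}\cong\pi_bE(V^s),\qquad M_b\cong\pi_b\ov E(V^s),
\]
and similarly modulo $n$. They are compatible with reduction.

We prove (1). Modulo $n$, the spectral sequence \eqref{eqn:ss} has only the columns $a=0,1$. So it is enough to show that
\[
H^a(\Gamma,K_b(V^s,\Z/n))\to H^a(\Gamma,K_b(k^s,\Z/n))
\]
is surjective for $a=0,1$ and all $b$. The map of coefficients is surjective by \eqref{eqn:GL}, because symbols lift. Its kernel is torsion, so \eqref{eqn:cd} gives the case $a=1$. For $a=0$, the target is $K^M_b(k)/n$ by \eqref{eqn:GL} and \eqref{eqn:BGK}, and these symbols lift to $V$. This proves (1).

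We now prove (2). The group $C_i(V)$ is a quotient of the cokernel of $K^M_i(k)\to K_i(k)$. So it is $p$-divisible by \eqref{eqn:GL}. For $\ell\ne p$ it has no $\ell$-torsion by Corollary~\ref{cor:invertible}, and $C_i(V)\otimes\Q_\ell/\Z_\ell=0$ by Lemma~\ref{lem:weights}. Hence it is also $\ell$-divisible. Thus $C_i(V)$ is divisible, and its image in $C_i(\sA)$ is a direct summand. A complement has no torsion prime to $p$, by Corollary~\ref{cor:invertible}. It therefore suffices to show that $C_i(V)_{(p)}\to C_i(\sA)_{(p)}$ is surjective.

Let $x\in K_i(\sA_k)_{(p)}$. By Lemma~\ref{lem:Galois}(1), its image over $k^s$ is $se$ for some $s\in K_i(k)_{(p)}$. By \eqref{eqn:GL} we can write $s=\sigma+ds'$, where $\sigma$ comes from $K^M_i(k)_{(p)}$ and $s'\in K_i(k)_{(p)}$. Extension of scalars from $k$ to $\sA_k$ sends $s'$ to a class whose image over $k^s$ is $ds'e$. Subtracting this class from $x$, we may assume that $s=\sigma$. We show that $x$ then lifts.

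Lift $\sigma$ to $\tilde\sigma\in K^M_i(V)_{(p)}$. The only differential in \eqref{eqn:ss} is $d_2:H^0\to H^2$. Multiplication by $\tilde\sigma$ is a map of presheaves $\Sigma^iE\to E$, so
\[
d_2(\tilde\sigma e)=\pm\,\tilde\sigma\cdot d_2(e),\qquad
d_2(e)\in H^2(\Gamma,K^M_1(V^s)_{(p)}).
\]
Thus $d_2(\tilde\sigma e)$ is the image of a class $\theta\in H^2(\Gamma,K^M_{i+1}(V^s)_{(p)})$. The image of $\theta$ in $H^2(\Gamma,M_{i+1})$ is $d_2(\sigma e)$, which vanishes because $\sigma e$ comes from $x$. Lemma~\ref{lem:Galois}(2) gives $\theta=0$. Hence $\tilde\sigma e$ comes from some $y\in\pi_i\HH E(V)$.

The difference of the images of $x$ and $y$ in $\pi_i\HH\ov E(V)$ maps to zero in $H^0(\Gamma,M_i)$. Since $H^1(\Gamma,M_{i+1})=0$, it comes from $H^2(\Gamma,M_{i+2})$. By Lemma~\ref{lem:Galois}(2), the group $H^2(\Gamma,K_{i+2}(V^s)_{(p)})$ maps onto the latter. So the difference also lifts to $\pi_i\HH E(V)$, and \eqref{eqn:square} shows that $x$ lifts.
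\end{proofof}

\section{Equivariant Gersten Conjecture}
Let $\sA$ be an Azumaya algebra over a noetherian semi-local ring $A$. For a noetherian $A$-scheme $X$, let $G_i(X)$ be the $i$-th $K$-group, with coefficients in $\Lambda$, of the category of coherent $\sA\otimes_A\sO_X$-modules. By d\'evissage it depends only on $X_{\rm red}$. The geometric arguments of this section follow Quillen and Gillet--Levine \cite{GiL}; see \cite{PS} and \cite{PaninSL} for earlier versions with Azumaya algebras.

\begin{lem}\label{lem:efface}
Let $U$ be an affine scheme which is quasi-finite over $A$, and let $Z'$ be the closure of its image in $\Spec(A)$. Let $\iota:\Delta\to U$ be an effective Cartier divisor which is finite over $A$. Then the composite
\[
G_i(U)\xrightarrow{\iota^*}G_i(\Delta)\to G_i(Z')
\]
of pull-back and push-forward is zero.
\end{lem}
\begin{proof}
By Zariski's main theorem, $U$ is a dense open subscheme of a finite $A$-scheme $\ov U$. The image of $\ov U$ is $Z'$. Let $Y=\ov U\setminus U$, with its reduced structure. Being finite over $A$, the scheme $\Delta$ is closed in $\ov U$. It is thus a Cartier divisor on $\ov U$ disjoint from $Y$. Since $\ov U$ is semi-local, $\Delta$ has a global equation $t$, and units on $Y$ lift to units on $\ov U$. So we can arrange that $t|_Y=1$.

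For $z\in G_i(U)$, consider the product $z\cdot\{t\}\in G_{i+1}(U\setminus\Delta)$ and its boundary in $G_i(\Delta)\oplus G_i(Y)$. We use the linearity of boundary maps for the action of $K$-theory. The first component can be computed on $U$, where it is $\pm z\cdot[\sO_\Delta]=\pm\iota^*z$. The second can be computed on $\ov U\setminus\Delta$, where $t$ is a unit, and it is $\pm\partial(z)\cdot\{t|_Y\}=0$. By the localization sequence, $\iota^*z$ maps to zero in $G_i(\ov U)$, and hence in $G_i(Z')$.
\end{proof}

\begin{prop}\label{prop:dim1}
Let $A$ be a semi-local Dedekind domain of characteristic zero. Then $K_i(\sA,\Z/n)\to K_i(\sA_F,\Z/n)$ is injective for all $i$ and $n$, and Theorem~\ref{thm:Az}(3) holds.
\end{prop}
\begin{proof}
The kernel of $K_i(\sA,\Lambda)\to K_i(\sA_F,\Lambda)$ is generated by the push-forwards of the groups $K_i(\sA_{k(\fp)},\Lambda)$, for $\fp$ maximal. Suppose that a class in such a group lifts to the henselization $A^h_\fp$. It then lifts to an affine \'etale neighborhood $U$ of $\fp$. Lemma~\ref{lem:efface}, with $\Delta=\Spec(k(\fp))$, shows that its push-forward is zero. The first assertion now follows from Theorem~\ref{thm:lift}(1).

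For $\Lambda=\Z$, we obtain a surjection $\bigoplus_\fp C_i(\sA_{A^h_\fp})\to N_i(\sA)$. It is compatible, under extension of scalars, with the corresponding surjection for $\sA=A$. By Theorem~\ref{thm:lift}(2), $N_i(A)$ is divisible and maps onto $N_i(\sA)$. If $N_i(\sA)=0$, then restriction of scalars shows that the rank of $\sA$ kills $N_i(A)$. Being divisible, $N_i(A)$ is then zero.
\end{proof}

\begin{prop}\label{prop:horizontal}
Let $D$ be a field or a semi-local Dedekind domain, and let $A$ be a semi-local domain which is a localization of a smooth $D$-algebra. Let $Z\subset\Spec(A)$ be a closed subset of codimension at least $c+1$ which contains no generic point of a fiber of $\Spec(A)\to\Spec(D)$. Then every $z\in G_i(Z)$ maps to zero in $G_i(Z')$ for some closed $Z'\supset Z$ of codimension at least $c$.
\end{prop}
\begin{proof}
Let $d$ be the relative dimension. If $d=0$ then $Z$ is empty, so let $d\ge1$. By the Chinese remainder theorem modulo the squares of the maximal ideals, there are $u_1,\dots,u_d\in A$ whose differentials form a basis of $\Omega^1_{A/D}$. Write $\Spec(A)$ as a localization of a smooth affine $D$-scheme $X$. After shrinking $X$, we may assume that $u:X\to\A^d_D$ is \'etale, that $\sA$ extends to $X$, and that $z$ extends to a class $\ov z$ on the closure $\ov Z$ of $Z$.

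Since $u$ is \'etale, no generic point of $Z$ maps to the generic point of a fiber of $\A^d_D$. By prime avoidance, there is an $f\in D[u_1,\dots,u_d]$ which vanishes on $\ov Z$ and is non-zero over every residue field of $D$. Choose $N>\deg f$ and put $t_j=u_j-u_d^{N^j}$ for $1\le j<d$. In the coordinates $t_1,\dots,t_{d-1},u_d$, and over each residue field of $D$, the polynomial $f$ is a non-zero constant times a monic polynomial in $u_d$. Hence
\[
g=(t_1,\dots,t_{d-1}):X\to Y=\A^{d-1}_D
\]
is smooth of relative dimension one, and its restriction to $\ov Z$ is quasi-finite.

Put $U_0=\Spec(A)\times_Y\ov Z$. The projection $p_1$ is quasi-finite and $p_2$ is flat. The diagonal $\Delta\cong Z$ is an effective Cartier divisor of $U_0$, since it is a localization of a section of the smooth relative curve $X\times_Y\ov Z\to\ov Z$. The algebras $p_1^*\sA$ and $p_2^*\sA$ agree on $\Delta$, and the scheme of isomorphisms between them is smooth and affine over $U_0$. By \cite[Tag 07M7]{Stacks}, there is an affine \'etale map $U\to U_0$ which is an isomorphism over $\Delta$, and over which this identification extends.

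We can now regard $p_2^*\ov z$ as an element of $G_i(U)$. Its pull-back to $\Delta$ is $z$. By Lemma~\ref{lem:efface}, $z$ dies on the closure $Z'$ of $p_1(U)$. Since $g$ is flat of relative dimension one, the closure of $g(\ov Z)$ has codimension at least $c$ in $Y$. Its inverse image in $\Spec(A)$ has codimension at least $c$ and contains $Z'$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:Az}}
Part (3) was proved in Proposition~\ref{prop:dim1}. We prove (1) and (2) together, in all degrees $j\le i$, and omit $\Lambda$ from the notation. If $A$ contains a field, we take $D$ to be the prime field. Otherwise $D$ has characteristic zero, and we may assume that it is semi-local.

{\sl Step 1. $A$ is essentially smooth over $D$.} In this step $D$ may also be any field. The generic points of the fibers have height at most one. So Proposition~\ref{prop:horizontal} verifies the condition of Lemma~\ref{lem:criterion} for $c\ge1$. For $c=0$, the condition says that $K_j(\sA)\to K_j(\sA_F)$ is injective.

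Let $A'$ be the semi-localization of $A$ at the generic points of the fibers. Proposition~\ref{prop:horizontal} with $c=0$ shows that $K_j(\sA)\to K_j(\sA_{A'})$ is injective. Either $A'=F$, as happens when $D$ is a field, or $A'$ is a semi-local Dedekind domain of characteristic zero. In the second case, Proposition~\ref{prop:dim1} shows that $K_j(\sA_{A'})\to K_j(\sA_F)$ is injective for $\Lambda=\Z/n$. It shows the same for $\Lambda=\Z$ provided that $N_j(A')=0$. This is the only use of $({\rm G}_i)$.

The remaining steps are Panin's limit argument \cite{Panin}. For a regular ring $B$ over which $\sA$ is defined, let $g_j(B)$ be the Gersten complex of degree $j$ without its first term $K_j(\sA_B)$. Let $\sK_j$ be the Zariski sheaf associated with $K_j(\sA\otimes-)$. If the theorem holds for the local rings of $B$, then $g_j(B)$ is the complex of sections of a flasque resolution of $\sK_j$. Hence
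\begin{equation}\label{eqn:flasque}
H^*(g_j(B))=H^*_{\rm Zar}(\Spec(B),\sK_j).
\end{equation}
The right hand side commutes with filtered colimits of rings. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $A$ is a filtered colimit of smooth $D$-algebras. Localizing these at the contractions of the maximal ideals of $A$, we write $A=\varinjlim A_\alpha$ with $A_\alpha$ as in Step 1. We may assume that $\sA$ is defined over all $A_\alpha$.

{\sl Step 2. $A$ is local.} We use induction on $\dim A$, the case of a field being trivial. The $A_\alpha$ are local and $A_\alpha\to A$ is a local map. If $D$ is a prime field, choose $f\in\fm_A\setminus\fm_A^2$, which we may assume is defined in all $A_\alpha$. Otherwise we may take $D$ to be a discrete valuation ring dominated by $A$, and we let $f$ be its uniformizer. In both cases $A/f$ is a regular local ring containing a field, and $A_\alpha/f$ is essentially smooth over a field. For $B=A$ or $A_\alpha$, there is an exact sequence of complexes
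\begin{equation}\label{eqn:Panin}
0\to g_{j-1}(B/f)[-1]\to g_j(B)\to g_j(B[1/f])\to0 .
\end{equation}

For $B=A_\alpha$, Step 1 shows that the localization sequence breaks into short exact sequences
\begin{equation}\label{eqn:short}
0\to K_j(\sA_B)\to K_j(\sA_{B[1/f]})\to K_{j-1}(\sA_{B/f})\to0 .
\end{equation}
Compare this with the cohomology sequence of \eqref{eqn:Panin}, and use Step 1 and \eqref{eqn:flasque}. We find that $H^a_{\rm Zar}(\Spec(B[1/f]),\sK_j)$ is $K_j(\sA_{B[1/f]})$ for $a=0$ and is zero for $a>0$. This statement and \eqref{eqn:short} pass to the limit, so they hold for $B=A$.

By induction, the theorem holds for $A/f$ and for the local rings of $A[1/f]$. So $g_j(A[1/f])$ and $g_{j-1}(A/f)$ are resolutions of $K_j(\sA_{A[1/f]})$ and $K_{j-1}(\sA_{A/f})$. Now \eqref{eqn:Panin} and \eqref{eqn:short} show that $g_j(A)$ is a resolution of $K_j(\sA)$.

{\sl Step 3. The general case.} By Steps 1 and 2, \eqref{eqn:flasque} holds for $A$ and all $A_\alpha$. Hence $H^*(g_j(A))=\varinjlim H^*(g_j(A_\alpha))$. By Step 1, this is $K_j(\sA)$ concentrated in degree zero.

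If $A$ contains a field, Steps 2 and 3 use Step 1 only over fields, so $({\rm G}_i)$ is not needed.
\end{proofof}

\begin{proofof}{Theorems~\ref{thm:finite} and \ref{thm:integral}}
The domains $A_\omega$ are finite \'etale over $A$, and hence admissible. So Proposition~\ref{prop:Tits} and Theorem~\ref{thm:Az} give Theorem~\ref{thm:finite}. They also show that $({\rm G}_i)$ implies integral exactness in degrees $\le i$. The converse is the case where $G$ is trivial and $A=D$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:integral}}
Case (3) follows from Proposition~\ref{prop:Tits} and Theorem~\ref{thm:Az}(2). For (1), we check the well known assertion $({\rm G}_2)$. By (3), we may assume that $R$ has characteristic zero. For $j\le2$, the group $K_j$ of a field is generated by symbols. So the groups $C_j(R^h_\fp)$ vanish, and hence so does $N_j(R)$, by the proof of Proposition~\ref{prop:dim1}.

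In (2), we may assume that $D$ has characteristic zero. The $A_\omega$ satisfy the same hypothesis as $A$. By Step 1 above, it is enough to show that $N_j(R)=0$ when $R$ is a semi-local Dedekind domain of characteristic zero whose residue fields $k$ are finite fields or global function fields. We have just seen this for $j\le2$. For $j>2$, the group $K_j(k)$ is torsion by theorems of Quillen and Harder ({\sl cf.} \cite[VI.6]{Kbook}). Each of its elements is thus the Bockstein of a class in $K_{j+1}(k,\Z/n)$ for some $n$. The push-forward of that class to $R$ is zero by Proposition~\ref{prop:dim1}, and push-forward commutes with the Bockstein.

For the last assertion, let $A$ be any regular semi-local domain. The map $K_0(\sA_\omega)\to K_0(\sA_\omega\otimes_AF)$ is surjective by localization. Both groups are infinite cyclic, the first by \cite{DeMeyer} since $A_\omega$ is connected and semi-local. So the map is bijective, and Proposition~\ref{prop:Tits} applies.
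\end{proofof}

We end by showing that the connectedness of $G$ cannot be dropped, even in degree zero over $\Z_{(2)}$.

\begin{exm}\label{exm:disc}
Let $A=\Z_{(2)}$ and $B=A[\sqrt5]$. Let $G$ be the subgroup of the Weil restriction $R_{B/A}({\mathbb G}_m)$ which consists of the units $a+b\sqrt5$ with $ab=0$. It is a smooth commutative extension of $\Z/2$ by ${\mathbb G}_m$. The $G$-modules on which ${\mathbb G}_m$ acts with weight one are the $B$-modules, and they form a direct factor of $\sM^G(A)$.

The ring $B$ is local with residue field $\F_2$. For non-zero $x\in B$, the length of $B/x$ is the $2$-adic valuation of the norm of $x$. This is even, because $2$ is inert in $\Q(\sqrt5)$, and it equals $2$ for $x=2$. By the localization sequence, the Grothendieck group of finitely generated $B$-modules is $\Z\oplus\Z/2$, where $\Z/2$ is generated by $[\F_2]$. So $R_A(G)\to R_\Q(G)$ is not injective, either integrally or modulo $2$.
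\end{exm}

\end{document}
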